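# All critical values of standard L-functions of quaternionic modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove algebraicity and Aut(ℂ)-equivariance of every critical value of the partial standard L-function of a holomorphic cusp form on a quaternionic skew-hermitian group of rank $n$. The base field is any totally real field. The Witt index, the level and the finite-order twist are arbitrary, and the weight may be vector-valued and non-parallel, with all entries at least $n$.

## 1. Introduction

### 1.1 Setting

Let $F$ be a totally real field of degree $d$ and discriminant $d_F$. We identify its real places with the embeddings $v:F\to\mathbb C$. Let $D$ be a totally definite quaternion algebra over $F$, and $V$ a nondegenerate skew-hermitian $D$-space of rank $n\ge2$.

Composing the form with $\mathrm{Tr}_{F/\mathbb Q}\mathrm{Trd}$ gives an alternating form $\psi$. We write $*$ for adjoints, $-V$ for $V$ with the opposite form, and $\mathrm{Nm}=N_{F/\mathbb Q}\mathrm{Nrd}$. Put
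$$G=\{g\in \mathrm{GL}_D(V):g^*g=1,\ \mathrm{Nrd}\,g=1\},$$
viewed as a group over $\mathbb Q$, with Lie algebra $\mathfrak g$. Then $G(\mathbb R)\cong \mathrm{SO}^*(2n)^d$. Every isometry of $V$ or $V_{\mathbb R}$ has reduced norm $1$, because reduced norms are totally positive.

Fix an orthogonal decomposition of $V$ into $D$-lines. Choose $T_0\in\mathfrak g$ preserving each line, with $\psi(T_0x,x)>0$ for $x\neq0$. Then $J_0=T_0(-T_0^2)^{-1/2}$ is a complex structure on $V_{\mathbb R}$. Let $V^\pm\subset V_{\mathbb C}$ be its $\pm i$-eigenspaces and $K$ its centralizer in $G(\mathbb R)$. Thus $K_{\mathbb C}=\mathrm{GL}_D(V^+)\cong\prod_v\mathrm{GL}_n(\mathbb C)$. Put $\mathfrak p^\pm=\mathfrak g_{\mathbb C}\cap\mathrm{Hom}(V^\mp,V^\pm)$.

Let $\rho_k$ be the representation of $K_{\mathbb C}$ of highest weight $k=(k_{v,1}\ge\dots\ge k_{v,n})_v$. We assume
$$k_0:=\min_v k_{v,n}\ge n .$$

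Let $\chi$ be a finite-order Hecke character of $F$, and $U=\prod U_v\subset G(\mathbb A_f)$ a compact open subgroup. Let $S$ be a finite set of finite places containing those above $2$. We require that outside $S$ the algebra $D$ splits, $\chi$ is unramified, and $U_v$ is the stabilizer of a self-dual lattice.

Let $\mathcal S_k(V)$ be the space of cusp forms on $G(\mathbb Q)\backslash G(\mathbb A)/U$ that are killed by $\mathfrak p^-$ and are $K$-isotypic of type $\rho_k$. They generate holomorphic discrete series. With the base point $-J_0$ for $-V$, we have $\mathcal S_k(-V)=\overline{\mathcal S_k(V)}$. We use the bilinear pairing
$$\langle\varphi,\tilde\varphi\rangle=\int_{G(\mathbb Q)\backslash G(\mathbb A)}\varphi\tilde\varphi\,dg .$$
Here $U$ and $K$ have volume $1$. Each factor $\mathfrak B=\{\zeta=-{}^t\zeta\in M_n(\mathbb C):\zeta^\dagger\zeta<1\}$ of $G(\mathbb R)/K$ has the measure $\det(1-\zeta^\dagger\zeta)^{1-n}d\zeta$, where $d\zeta$ is Lebesgue measure of total mass $1$.

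For a Hecke eigenform $\varphi$ (outside $S$), let $L^S(s,\varphi\otimes\chi)$ be the standard L-function of degree $2n$, with centre $s=1/2$. Its gamma factor is $\prod_{v,i}\Gamma_{\mathbb C}(s+k_{v,i}-i+1)$. The critical integers are therefore
$$n-k_0\le m\le k_0-n+1. \tag{1}$$

### 1.2 Previous results

The best results I know for these groups are due to Bouganis and Jin. The variable in [BJ] and [J1] is our $s+n-1$.

| | $F$ | $V$ | weight | points | Galois action |
|---|---|---|---|---|---|
| [BJ] | $\mathbb Q$ | Witt index $\ge2$ | scalar $k$ | $n+1\le m\le k-n+1$ | no |
| [J1] | $\mathbb Q$ | hyperbolic | scalar $k$ | $2\le m\le k-n+1$ | yes |
| [J2] | totally real | isotropic | parallel scalar $k\ge n+1$ | $m=k-n+1$ | hyperbolic $V$ only |

In [J2] the weight bound is larger if $F=\mathbb Q$ and $V$ is not hyperbolic.

For split orthogonal groups, ratios of critical values are treated in [BR] and [CCDR]. For symplectic groups, Horinaga and Kakuhama [HK] treat the left half-plane, with restrictions at $m=0,1$ when $F=\mathbb Q$.

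### 1.3 The theorem

For $\sigma\in\mathrm{Aut}(\mathbb C)$, Section 2 defines a skew-hermitian space $V'$ and $\sigma$-linear bijections $\varphi\mapsto\varphi^\sigma$ from $\mathcal S_k(\pm V)$ to $\mathcal S_{\sigma k}(\pm V')$, where $(\sigma k)_{\sigma v}=k_v$. It also defines *algebraic* forms. The space $\mathcal S_k(V)$ has a basis of algebraic eigenforms.

Let $u\in\hat{\mathbb Z}^\times$ be the cyclotomic character of $\sigma$. Let $\mathcal G(\chi)$ be the Gauss sum, normalized so that $\sigma\mathcal G(\chi)=\chi^\sigma(u)\mathcal G(\chi^\sigma)$. Put $p_v=i^{-n}\sqrt{v(\mathrm{Nrd}\,T_0)}$ and
$$\varepsilon=\prod_{v:\ \sigma(p_{\sigma^{-1}v})=-p_v}(-1)^{m+n-1}\chi_v(-1),\qquad
\Lambda(m,\varphi,\chi)=\frac{L^S(m,\varphi\otimes\chi)}{(2\pi i)^{dnm}\,d_F^{n/2}\,\mathcal G(\chi)^n}.$$
If $V$ is hyperbolic, then $n$ is even and $\mathrm{Nrd}\,T_0$ is the square of a totally positive element, so $\varepsilon=1$.

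**Theorem.** *Let $\varphi\in\mathcal S_k(V)$ be a nonzero eigenform, and let $m$ be any integer satisfying (1).*

1. *$L^S(s,\varphi\otimes\chi)$ is holomorphic at $s=m$.*
2. *For every $\sigma\in\mathrm{Aut}(\mathbb C)$, $\Lambda(m,\varphi,\chi)$ vanishes if and only if $\Lambda(m,\varphi^\sigma,\chi^\sigma)$ does. If they do not vanish, then*
$$\sigma\!\left(\frac{\Lambda(m,\varphi,\chi)}{\langle\varphi,\bar\varphi\rangle}\right)=\varepsilon\,\frac{\Lambda(m,\varphi^\sigma,\chi^\sigma)}{\langle\varphi^\sigma,(\bar\varphi)^\sigma\rangle}.$$
3. *If $\varphi$ is algebraic, then $L^S(m,\varphi\otimes\chi)\in\pi^{dnm}\langle\varphi,\bar\varphi\rangle\,\overline{\mathbb Q}$.*

Compared with the table, the following are new:

- all points $m\le1$, including $m=0,1$ when $F=\mathbb Q$ and $\chi^2=1$;
- the remaining points $m\ge2$ for general $F$ and $V$;
- vector-valued and non-parallel weights, and the lowest weight $k_0=n$;
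- anisotropic $V$;
- Galois equivariance for non-hyperbolic $V$, in particular in the non-tube case.

We do not treat Euler factors in $S$ or $p$-adic interpolation, both of which are studied in [J2].

We use the doubling method [Ga1, PSR]. Two arguments remove the earlier restrictions. First, a Capelli identity lets us control the Eisenstein series from its nondegenerate Fourier coefficients alone. Second, a Schur complement argument extracts the cuspidal part of its pullback rationally. This replaces both holomorphic projection and the rational splitting into cusp forms and Eisenstein series, which need large weight in [BJ].

## 2. Conjugating automorphic forms

We view nearly holomorphic forms as functions of de Rham frames, following Katz [Kat] and Harris [Ha1].

### 2.1 Framed abelian varieties

Consider triples $(A,\eta,\omega)$ of the following kind.

- $A$ is a complex abelian variety up to isogeny, with a $D$-action and a polarization $\psi_A$ inducing the main involution.
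- $\eta:V\otimes\mathbb A_f\to H_1(A,\mathbb A_f)$ is a $D$-linear isometry.
- $\omega:V_{\mathbb C}\to H_1(A,\mathbb C)$ is $D$-linear, satisfies $2\pi i\,\psi_A(\omega x,\omega y)=\psi(x,y)$, and maps $V^-$ onto the kernel of $H_1(A,\mathbb C)\to\mathrm{Lie}\,A$.

We identify $H_1(A,\mathbb C)$ with algebraic de Rham homology, whose algebraic pairing is $2\pi i\,\psi_A$. Fix a lattice in $V$ and take $\eta$ modulo level $N\ge3$. The triples are then the points of a smooth quasi-projective variety, a frame bundle over a PEL moduli space.

Let $Q=K_{\mathbb C}\exp\mathfrak p^-$; this is the stabilizer of $V^-$ in the full isometry group of $V_{\mathbb C}$. The set $\Omega=G(\mathbb R)Q$ is connected and open in $G(\mathbb C)$. Put
$$\mathcal P(V)=G(\mathbb Q)\backslash(\Omega\times G(\mathbb A_f)).$$
Fix a square root of $2\pi i$. A point $(c,g)$ gives the triple with
$$H_1(A,\mathbb Q)=V,\quad \mathrm{Lie}\,A=V_{\mathbb C}/cV^-,\quad\eta=g,\quad\omega=(2\pi i)^{-1/2}c .$$
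The group $G(\mathbb R)$ is transitive on the polarized $D$-linear complex structures. So this identifies $\mathcal P(V)$ with the triples for which there is an isometry $H_1(A,\mathbb Q)\cong V$ and $\mathrm{Nrd}\,\eta=1$. The last condition does not depend on the isometry.

At each level the image of $\mathcal P(V)$ is a union of connected components. Let $\mathcal N(V)$ be the union, over all levels, of the rings of regular functions on these images. Since $G(\mathbb R)$ is totally real of full dimension in $\Omega$, such a function is determined by its restriction to $G(\mathbb A)$.

Conversely, let $\varphi$ be a smooth function of finite level on $G(\mathbb Q)\backslash G(\mathbb A)$ that is $K$-finite and $\mathfrak p^-$-finite. It generates a finite-dimensional algebraic $Q$-module, and $\varphi(gq)=(q\varphi)(g)$ extends it holomorphically to $\mathcal P(V)$. Thus it gives a holomorphic section of an algebraic vector bundle on the moduli space. We use two standard facts.

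**(A)** If the Baily–Borel boundary has codimension at least $2$, every such section is algebraic, so $\varphi\in\mathcal N(V)$. This is Koecher's principle in the form of [Se].

**(B)** Holomorphic cusp forms are the sections of the canonical extensions of automorphic bundles that vanish along the toroidal boundary [Ha2]. These compactifications and extensions are defined algebraically over the base field of the moduli problem [La1, La2]. Hence holomorphic cusp forms lie in $\mathcal N(V)$, and conjugation of the moduli space by $\mathrm{Aut}(\mathbb C)$ preserves cuspidality.

### 2.2 Conjugation

Fix $\sigma$. Let $V'$ be a second space with a base point; primes denote objects attached to it. Consider pairs of $D$-linear bijections
$$a:V\otimes\mathbb A_f\to V'\otimes\mathbb A_f,\qquad\theta:V_{\mathbb C}\to V'_{\mathbb C}$$
such that $a^*a=u$, the map $\theta$ is $\sigma$-linear, $\psi'(\theta x,\theta y)=\sigma\psi(x,y)$, and $\theta V^\pm=V'^\pm$. Using the action of $\sigma$ on Tate modules and de Rham homology, define
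$$\Sigma(A,\eta,\omega)=(\sigma A,\ \sigma\circ\eta\circ a^{-1},\ \sigma\circ\omega\circ\theta^{-1}).$$
This identifies the $\sigma$-conjugate of the moduli space for $V$ with the moduli space for $V'$. Call $(a,\theta)$ *admissible* if $\Sigma$ sends some point of $\mathcal P(V)$ into $\mathcal P(V')$.

**Lemma 1.** *If $(a,\theta)$ is admissible, then $\Sigma\mathcal P(V)=\mathcal P(V')$, and $\varphi^\sigma=\sigma\circ\varphi\circ\Sigma^{-1}$ defines a $\sigma$-linear bijection $\mathcal N(V)\to\mathcal N(V')$. It carries the actions of $g\in G(\mathbb A_f)$, $q\in Q$ and $X\in\mathfrak g_{\mathbb C}$ to those of $aga^{-1}$, $\theta q\theta^{-1}$ and $\theta X\theta^{-1}$. It maps $\mathcal S_k(V)$ onto $\mathcal S_{\sigma k}(V')$, with level $U'=aUa^{-1}$, and maps Hecke eigenspaces to Hecke eigenspaces.*

*Proof.* The equivariance for $g$ and $q$ is clear. Suppose $\Sigma p\in\mathcal P(V')$. At each level, every component of $\mathcal P(V)$ contains a point $pg$, and $\Sigma$ takes components to components. Hence every point of $\Sigma\mathcal P(V)$ has homology isometric to $V'$, and has $\mathrm{Nrd}\,\eta\equiv1$ to every level. It therefore lies in $\mathcal P(V')$. The same argument applies to $\Sigma^{-1}$.

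For the Gauss–Manin connection $\nabla$ we have $\omega^{-1}\nabla\omega=c^{-1}dc$. So $X$ acts by the algebraic vector field on which $\omega^{-1}\nabla\omega$ takes the value $X$. Since $\nabla$ commutes with base change, this gives the equivariance for $X$. The last assertion follows from (B). ∎

### 2.3 The choice of $V'$, $a$, $\theta$

Let $A_0$ be the CM abelian variety at the point $(1,1)$. Put $V'=H_1(\sigma A_0,\mathbb Q)$, with its polarization and complex structure. Let $a$ be the map induced by $\sigma$ on Tate modules.

The endomorphism $T_0$ of $A_0$ conjugates to an element $T_0'=aT_0a^{-1}$ of $\mathfrak g'$. The map induced by $\sigma$ on de Rham homology also carries $T_0$ to $T_0'$, and it sends $V^-$ to $V'^-$. On each $D$-line and at each $v$, the spaces $V^\pm$ are the two eigenspaces of $T_0$. So it also sends $V^+$ to $V'^+$.

A scalar multiple of this map is therefore an allowed $\theta$, and $(a,\theta)$ is admissible. This pair defines $\varphi^\sigma$ from now on. We use the same pair for $-V$; Lemma 3 shows that it is admissible there too. Any other $\theta$ differs from this one by an element of $K_{\mathbb C}$, which affects nothing in the Theorem.

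For $\sigma\in\mathrm{Aut}(\mathbb C/\overline{\mathbb Q})$ we have $V'=V$ and $a=1$, since $A_0$ is defined over $\overline{\mathbb Q}$. We may then take $\theta=1\otimes\sigma$. Call $\varphi$ *algebraic* if $\varphi^\sigma=\varphi$ for all these $\sigma$, that is, if the regular function $\varphi$ is defined over $\overline{\mathbb Q}$. By Lemma 1 and Galois descent, $\mathcal S_k(V)$ has a basis of algebraic eigenforms.

For complex conjugation we have $V'=-V$ and $a=1$, and we may take $\theta x=i\bar x$. Substituting in $\Sigma$ gives $\varphi^\sigma=\bar\varphi$ on $G(\mathbb A)$. Hence $\bar\varphi$ is algebraic whenever $\varphi$ is.

*Comparison with [BJ].* Algebraicity can be tested at the Zariski-dense set of triples $(A_0,g,\omega)$ with $\omega$ defined over $\overline{\mathbb Q}$. Take $F=\mathbb Q$ and scalar weight $k$. Because of the factor $(2\pi i)^{-1/2}$, the form $\varphi$ is algebraic exactly when $\pi^{-nk/2}\varphi$ is algebraic in the CM-period sense of [BJ]. The measure in [BJ] is $\pi^{n(n-1)/2}$ times ours, up to an algebraic factor. Part 3 thus gives the exponent $nm+nk-n(n-1)/2$, which is the exponent of [BJ] at their point $m+n-1$.

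## 3. The doubled space

### 3.1 Coordinates

Let $W=V\oplus(-V)$, with base point $(J_0,-J_0)$, group $H$, and embedding $\iota:G\times G\to H$. Fact (A) applies to $H$, since $n\ge2$.

Give the vector $(x+y,x-y)$ the coordinates $(x,y)$. The diagonal is $V^\Delta=\{(x,0)\}$, and its stabilizer $P$ consists of the products $\mathbf m(A)\mathbf n(X)$, where
$$\mathbf m(A)=\begin{pmatrix}A&0\\0&A^{*-1}\end{pmatrix},\qquad \mathbf n(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix}\qquad(A\in\mathrm{GL}_D(V),\ X\in\mathfrak g).$$
Also
$$\iota(g_1,g_2)=\frac12\begin{pmatrix}g_1+g_2&g_1-g_2\\g_1-g_2&g_1+g_2\end{pmatrix},\qquad w:=\iota(1,-1).$$

Put $Z_0=iJ_0$. Then $W^-=\{(Z_0y,y)\}$ and $W^+=\{(x,-Z_0x)\}$. Define $c_0\in H(\mathbb C)$ by
$$c_0^{-1}=\begin{pmatrix}1/2&Z_0\\-Z_0/2&1\end{pmatrix}.$$
It takes $W^+$ to $V^\Delta$ and $W^-$ to $\{(0,y)\}$, and it conjugates $\mathfrak p_H^+$ onto the Lie algebra of $\mathbf n(\mathfrak g_{\mathbb C})$.

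The symmetric space of $H$ is the tube $\mathfrak g_{\mathbb R}+i\mathcal C$, where $\mathcal C=\{Y:\psi(Yx,x)>0\text{ for }x\ne0\}$. Its base point is $Z_0$. If $h$ has bottom row $(h_{21},h_{22})$, put $j(h)=\mathrm{Nm}(h_{21}Z_0+h_{22})$. Then $j(\mathbf n(Z)c_0)=1$. We say that $\varphi$ has *weight* $\mu$ if each $k\in K_{H,\mathbb C}$ acts on it by $j(k)^{-\mu}=\mathrm{Nm}(k|W^+)^\mu$.

At a real place $v$, the space $\mathfrak g_v$ is the Jordan algebra $\mathrm{Herm}_n(\mathbb H)$ with unit $J_0$. Let $\Delta_v$ be its determinant, so that $\Delta_v^2=\mathrm{Nrd}$. Put
$$\Delta=\prod_v\Delta_v,\qquad\mathrm{Pf}_v=i^{-n}\Delta_v,\qquad\mathrm{Pf}=\prod_v\mathrm{Pf}_v,\qquad(T,X)=-\tfrac12\mathrm{Tr}_{F/\mathbb Q}\mathrm{Trd}(TX).$$

Choose any $D$-linear bijection $\gamma:V\to V'$. For $T\in\mathfrak g$, define $T^\gamma\in\mathfrak g'$ by $T=\gamma^*T^\gamma\gamma$. Put $B=\gamma(1\otimes\sigma)\theta^{-1}\in\mathrm{GL}_D(V'_{\mathbb C})$.

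**Lemma 2.** *There is $r\in F^\times$, with norm $Nr\in\mathbb Q$, such that*
$$\mathrm{Nrd}(a^*\gamma)=u^nr,\qquad\mathrm{Nm}\,B=Nr,\qquad\sigma\mathrm{Pf}(T)=Nr\cdot\mathrm{Pf}'(T^\gamma),\qquad\operatorname{sgn}v(r)=\frac{\sigma(p_{\sigma^{-1}v})}{p_v}.$$

*Proof.* The Moore determinant gives an $F$-rational polynomial $\mathrm{pf}$ of degree $n$ on $\mathfrak g$ with $\mathrm{pf}(A^*XA)=\mathrm{Nrd}(A)\mathrm{pf}(X)$. Put $r=\mathrm{pf}(\gamma^*T_0'\gamma)/\mathrm{pf}(T_0)$. For $A=a^*\gamma$ we have $A^*T_0A=u\gamma^*T_0'\gamma$, which gives the first formula.

Since $\theta Z_0\theta^{-1}=Z_0'$ and $\mathrm{Pf}_v(Z_0)=1$, we have $\sigma\mathrm{Pf}_v(X)=\mathrm{Pf}'_{\sigma v}(\theta X\theta^{-1})$. In particular $\sigma(p_{\sigma^{-1}v})=\mathrm{Pf}'_v(T_0')$. The right side equals $p_v$ times the sign of $\Delta_v'(T_0')$, and this is the sign of $v(r)$.

Finally, $\theta T\theta^{-1}=B^*T^\gamma B$, so $\sigma\mathrm{Pf}(T)=\mathrm{Nm}(B)\mathrm{Pf}'(T^\gamma)$. Taking $T^\gamma=T_0'$ gives $\mathrm{Nm}\,B=Nr$. ∎

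### 3.2 A q-expansion principle

Write $e(z)=e^{2\pi iz}$, and let $e_f$ be the character of $\mathbb A_f$ such that $e\cdot e_f$ is trivial on $\mathbb Q$. For $\varphi\in\mathcal N(W)$ of weight $\mu$ and $h\in H(\mathbb A_f)$, expand
$$\varphi(\mathbf n(Z)c_0,h)=(2\pi i)^{dn\mu}\sum_{T\in\mathfrak g}\hat\varphi(T,h)\,e((T,Z)). \tag{2}$$
This holomorphic function is invariant under $Z\mapsto AZA^*$ for $A$ in a congruence subgroup of $\mathrm{SL}_D(V)$. Since $n\ge2$, Koecher's classical argument shows that only $T\in\overline{\mathcal C}$ occur.

Put $a_\square=a\oplus a$ and $\theta_\square=\theta\oplus\theta$. Let $\Gamma=\mathrm{diag}(\gamma,\gamma^{*-1})$, an isometry $W\to W'$, and put $a_0=\Gamma\,\mathrm{diag}(u,1)$.

**Lemma 3.** *The pair $(a_\square,\theta_\square)$ is admissible for $W$, and $(a,\theta)$ is admissible for $-V$. For $\varphi\in\mathcal N(W)$ of weight $\mu$,*
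$$\widehat{\varphi^\sigma}(T^\gamma,a_0ha_\square^{-1})=(Nr)^{-\mu}\,\sigma\hat\varphi(T,h). \tag{3}$$

*Proof.* We restrict to modular curves, an idea of Garrett [Ga2].

Let $Y\in\mathfrak g\cap\mathcal C$. Identify $V\otimes\mathbb Q^2$ with $W$ by $x\otimes e_1+y\otimes e_2\mapsto(Yx,y)$. The form on $W$ becomes the tensor product of the positive form $2\psi(Yx,y)$ with the standard symplectic form. A framed elliptic curve $(E,\eta,\omega)$, where $\omega(e_2)$ spans the Hodge filtration, gives the point
$$\big(V\otimes E,\ (1\otimes\eta)h,\ (1\otimes\omega)c_0\big)\in\mathcal P(W).$$
This construction is algebraic. It sends the point $\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$ to $(\mathbf n(\tau Y)c_0,h)$.

Conjugate framed elliptic curves using the pair $(\mathrm{diag}(u,1),1\otimes\sigma)$. Conjugate triples for $W$ using $(a_0,\theta_0)$, where $\theta_0=c_0'^{-1}\Gamma(1\otimes\sigma)c_0$. By substitution, these conjugations carry the construction for $(Y,h)$ to the construction for $(\gamma Y\gamma^*,a_0ha_0^{-1})$. In particular $(a_0,\theta_0)$ is admissible. Let $\varphi_0$ be the conjugate of $\varphi$ for this pair.

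The Tate curve has level structure $(e(1/N),q^{1/N})$. Its de Rham frame $((2\pi i)^{-1}e_1,\ \tau e_1+e_2)$ is defined over $\mathbb Q((q))$ [Kat, Appendix 1]. So our conjugation of functions on framed elliptic curves applies $\sigma$ to the coefficients of their values on the Tate curve.

The frame used in (2) is the Tate frame times $\mathrm{diag}((2\pi i)^{1/2},(2\pi i)^{-1/2})$. In weight $\mu$ this accounts for the factor $(2\pi i)^{dn\mu}$. Hence, for every $t\in\mathbb Q$,
$$\sum_{(T,Y)=t}\hat\varphi_0(T^\gamma,a_0ha_0^{-1})=\sum_{(T,Y)=t}\sigma\hat\varphi(T,h).$$
All $T$ that occur lie in a fixed lattice and in $\overline{\mathcal C}$. For $Y$ in a compact subset of $\mathcal C$, only finitely many of them have $(T,Y)$ below a given bound. A rational $Y$ avoiding finitely many hyperplanes therefore isolates any given $T$. Thus
$$\hat\varphi_0(T^\gamma,a_0ha_0^{-1})=\sigma\hat\varphi(T,h).$$

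The isometry $a_0a_\square^{-1}$ lies in $P'(\mathbb A_f)\subset H'(\mathbb A_f)$, and $\theta_0\theta_\square^{-1}=c_0'^{-1}\mathbf m(B)c_0'$ lies in $K_{H',\mathbb C}$. The map $\Sigma$ for $(a_\square,\theta_\square)$ is the map for $(a_0,\theta_0)$ followed by right translation by these two elements. So $(a_\square,\theta_\square)$ is admissible. The second element acts in weight $\mu$ by $(\mathrm{Nm}\,B)^\mu=(Nr)^\mu$, which gives (3).

Finally, apply $\Sigma$ to the product of a point of $\mathcal P(V)$ and a point $(\tilde A,\tilde\eta,\tilde\omega)$ of $\mathcal P(-V)$. The result lies in $\mathcal P(W')$, and its first factor lies in $\mathcal P(V')$. Witt cancellation gives $H_1(\sigma\tilde A,\mathbb Q)\cong-V'$. By multiplicativity, the level structure of the second factor has reduced norm $1$. So that factor lies in $\mathcal P(-V')$. ∎

### 3.3 Singular forms

Let $\mathbb D_v^\pm\in\mathrm{Sym}^n(\mathfrak p^\pm_{H,v})$ be the Pfaffians. For a smooth function $\varphi$ of finite level on $H(\mathbb Q)\backslash H(\mathbb A)$, let $\varphi_T$ be its $T$-th Fourier coefficient along $\mathbf n(\mathfrak g)$. The next lemma is a standard argument in the theory of singular forms; compare [Ho].

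**Lemma 4.** *We have $\mathbb D_v^+\varphi=0$ in each of the following cases.*

(a) *$\varphi_T=0$ for all invertible $T$.*

(b) *$\varphi\in\mathcal N(W)$ has weight $\mu$, and $\hat\varphi(T,h)=0$ for all invertible $T$ and all $h$.*

*Proof.* (a) Let $\mathbb D$ be the element of the enveloping algebra of $\mathbf n(\mathfrak g_v)$ with symbol $\Delta_v(T)$. By the Fourier expansion, $\mathbb D\varphi$ vanishes at all $h$ with $h_v=1$. It is left $H(\mathbb Q)$-invariant and $H(\mathbb Q)$ is dense in $H(\mathbb R)$, so $\mathbb D\varphi=0$.

Right translates of $\varphi$ satisfy the same hypothesis. Hence $\mathrm{Ad}(g)\mathbb D$ kills $\varphi$ for all $g\in H(\mathbb R)$, and by Zariski density for all $g\in H(\mathbb C)$. Take $g=c_0^{-1}$.

(b) By (2), $\mathbb D_v^+\varphi$ vanishes at $(c,h)$ for $c=\mathbf n(Z)c_0$ and all $h$. By the same density it vanishes on $H(\mathbb R)c\times H(\mathbb A_f)$. Being holomorphic, it vanishes identically. ∎

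## 4. The archimedean section

Fix $m$ satisfying (1), and put
$$\mu=\max(m+n-1,\ n-m),\qquad\kappa=2n-1,\qquad\ell=s+n-1,\qquad\alpha=\ell+\mu,\qquad\beta=\ell-\mu .$$
Then $n\le\mu\le k_0$. At $s=m$ we have
$$(\alpha,\beta)=(2\mu,0)\ \text{ if } m\ge1,\qquad(\alpha,\beta)=(\kappa,2m-1)\ \text{ if } m\le0. \tag{4}$$
In both cases $\alpha\ge2n-1$ and $\beta\le0$. On $H(\mathbb R)$ define
$$f_{\infty,s}=j^{-\mu}|j|^{\mu-\ell}.$$

For $h\in H(\mathbb R)$, the space $h^{-1}V^\Delta_{\mathbb C}$ is transverse to $W^+$ and to $W^-$. It is therefore the graph of an invertible map $x(h):W^+\to W^-$, and $x(h)\in\mathfrak p_H^-$.

**Lemma 5.** (a) *For each polynomial $\Xi$ on $\mathfrak p_H^-$ there is $\mathsf P_s\in\mathrm{Sym}(\mathfrak p_H^+)$, rational in $s$ and regular at $m$, with $\mathsf P_sf_{\infty,s}=\Xi(x)f_{\infty,s}$. This equation at $s=m$ determines $\mathsf P_m$.*

(b) *For each $v$ there are a nonzero $X\in\mathfrak p_{H,v}^-$ and polynomials $C_t(s)$, for $t\ge0$, such that*
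$$\mathbb D_v^-\mathbb D_v^+X^tf_{\infty,s}=C_t(s)X^tf_{\infty,s}.$$
*Moreover $C_t(m)\ne0$ for $t=0$ and for all large $t$.*

*Proof.* We work at one real place. Regard $\mathfrak p_H^-$ as the complexification of $\mathrm{Herm}_n(\mathbb H)$, with unit $x(1)$. Let $\delta_1,\dots,\delta_n=\delta$ be its principal minors, and put $\delta_\nu=\delta_1^{\nu_1-\nu_2}\cdots\delta_n^{\nu_n}$. We use the following formulas [FK, Propositions VII.1.5 and VII.1.6, Lemma XI.2.3].

- $\delta(\partial)\delta_\nu=\prod_i(\nu_i+2(n-i))\,\delta_{\nu-1}$.
- $\delta_\nu(x^{-1})$ is the power function of $x$ with exponent $(-\nu_n,\dots,-\nu_1)$ for the reversed Jordan frame.
- If $p$ lies in the irreducible space of polynomials indexed by a partition $\lambda$, then $p(-\partial)\delta(x)^{-\alpha}=(\alpha)_\lambda\,p(x^{-1})\delta(x)^{-\alpha}$. Here $(\alpha)_\lambda=\prod_i(\alpha-2i+2)_{\lambda_i}$.

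We have $\delta(x)=|j|/j$. Indeed, both sides are left $P(\mathbb R)$-invariant, have weight $1$, and equal $1$ at the identity. Hence, locally,
$$f_{\infty,s}=|j|^{-\ell}\delta(x)^\mu=j^{-\ell}\delta(x)^{-\beta}=\bar j^{-\ell}\delta(x^{-1})^{-\alpha}. \tag{5}$$
From the definitions, $\mathfrak p_H^-$ kills $j$ and acts on functions of $x$ by $-\partial_x$. Likewise $\mathfrak p_H^+$ kills $\bar j$ and acts by $-\partial_{x^{-1}}$.

Identify $\mathrm{Sym}(\mathfrak p_H^+)$ with the polynomials on $\mathfrak p^-_H$. The third formula gives $p\,f_{\infty,s}=(\alpha)_\lambda\,p(x)f_{\infty,s}$. Since $(\alpha)_\lambda\ne0$ for $\alpha\ge2n-1$, this proves (a).

For (b), put $f_\nu=|j|^{-\ell}\delta_\nu(x)=j^{-\ell}\delta_{\nu-\ell}(x)=\bar j^{-\ell}\delta_{\nu+\ell}(x)$. The first two formulas give, up to a fixed nonzero constant,
$$\mathbb D^-\mathbb D^+f_\nu=\prod_{i=1}^n(\nu_i+\ell-2i+2)(\nu_i-\ell+1+2n-2i)\,f_\nu .$$
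Let $X$ be the last idempotent of the Jordan frame. Then $\partial_X\delta=\delta_{n-1}$ and $\partial_X\delta_{n-1}=0$. So $X^tf_{\infty,s}$ is a multiple of $f_{(\mu,\dots,\mu,\mu-t)}$, and up to the same constant
$$C_t=(\alpha-t-2n+2)(1-\beta-t)\prod_{i<n}(\alpha-2i+2)(1-\beta+2n-2i).$$
Now use (4). ∎

At $s=m$, formula (5) shows that $f_{\infty,m}$ is a rational function on $H(\mathbb C)$. The map $\theta_\square$ respects the coordinates and the spaces $W^\pm$, and hence the definitions of $j$, $x$ and $\delta$. Therefore
$$\sigma\big(f_{\infty,m}(\theta_\square^{-1}h\theta_\square)\big)=f'_{\infty,m}(h). \tag{6}$$

## 5. The Eisenstein series

Let $f_s=f_{\infty,s}\otimes f_{\mathrm{fin},s}$ be the following factorizable section. It satisfies
$$f_s(\mathbf m(A)\mathbf n(X)h)=\chi(\mathrm{Nrd}A)\,|\mathrm{Nrd}A|^\ell f_s(h).$$
For finite $v\notin S$ it is the normalized spherical section. For $v\in S$ it is supported on the open set $P_v\,\iota(U_v,1)$ and equals $1$ on $\iota(U_v,1)$. Put
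$$b^S(s)=\prod_{i=0}^{n-1}L^S(2s+2i,\chi^2),\qquad E(h,s)=b^S(s)\sum_{\xi\in P(\mathbb Q)\backslash H(\mathbb Q)}f_s(\xi h).$$
By Langlands' theory, $E$ continues to a meromorphic family of automorphic forms. Primed objects are formed in the same way from $(V',U',\chi^\sigma)$.

**Proposition 6.** *$E(h,s)$ is holomorphic at $s=m$. The function*
$$\mathcal E=(2\pi i)^{-dnm}d_F^{-n/2}\mathcal G(\chi)^{-n}E(\cdot,m)$$
*lies in $\mathcal N(W)$, and $\mathcal E^\sigma=\varepsilon\,\mathcal E'$.*

*Proof.* **Step 1: the nondegenerate coefficients.** Let $T$ be invertible. Only the big Bruhat cell contributes to $E_T$. So $E_T(h,s)$ is $b^S(s)$ times the Fourier transform at $T$ of $X\mapsto f_s(w\mathbf n(X)h)$, for the Tamagawa measure on $\mathfrak g_{\mathbb A}$.

Let $dX_\infty$ be the coordinate measure on $\mathrm{Herm}_n(\mathbb H)^d$. Define a measure $d_TX$ on $\mathfrak g\otimes\mathbb A_f$ by writing the Tamagawa measure as
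$$d_F^{n/2}\cdot|\Delta(T)|^\kappa dX_\infty\cdot d_TX .$$
The middle factor is unchanged under $X\mapsto AXA^*$, $T\mapsto A^{*-1}TA^{-1}$. So $X\mapsto\gamma X\gamma^*$ carries $d_TX$ to $d_{T^\gamma}X$. The same invariance lets us compute the middle factor in a rational basis of $V$, where the determinant of $T$ is rational. A lattice in $\mathrm{Herm}_n(D)$ has covolume in $d_F^{n/2}\mathbb Q$. Hence $d_TX$ gives rational volumes to compact open sets.

At a finite place, the Fourier integral is a finite sum and a Laurent polynomial in $q_v^{-s}$ [Kar]. For $v\notin S$ it is, up to a monomial, the Siegel series of an alternating matrix of size $2n$. This series is divisible by $b_v(s)^{-1}$, and equals $b_v(s)^{-1}$ for almost all $v$; see [Bo] and [BJ, Proposition 4.1].

(The reason is the same over any $p$-adic field. For $\chi_v=1$ the series is a polynomial in $q_v^{-2\ell}$. At integers $\ell\ge0$ it is the density of representations of $T$ by a unimodular symplectic lattice of rank $2\ell$. This density vanishes for $\ell<n$, and equals $\prod_{i=0}^{n-1}(1-q_v^{2i-2\ell})$ for unimodular $T$. An unramified $\chi_v$ only shifts $s$.)

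Consequently
$$\mathcal W_T(h,s)=b^S(s)\int_{\mathfrak g\otimes\mathbb A_f}f_{\mathrm{fin},s}(w\mathbf n(X)h)\,e_f(-(T,X))\,d_TX$$
is a finite product of Laurent polynomials in the $q_v^{-s}$.

At a real place, write $hZ_0=X_1+iY$. The Fourier integral is $j(h)^{-\mu}e((T,X_1))\Delta(Y)^\beta\,\xi(Y,T;\alpha,\beta)$, where
$$\xi(Y,T;\alpha,\beta)=\int e(-(T,X))\,\Delta(X+iY)^{-\alpha}\Delta(X-iY)^{-\beta}dX .$$
Put $\Gamma_p(\alpha)=\pi^{p(p-1)}\prod_{i=0}^{p-1}\Gamma(\alpha-2i)$. We use two results of Shimura [Sh, §§1, 4].

- If $T$ has signature $(p,q)$, then $\Gamma_p(\alpha)\Gamma_q(\beta)\xi$ is entire in $(\alpha,\beta)$.
- If $T>0$, and either $\beta=0$ or $\alpha=\kappa$, then
$$\xi=2^{n(1-\kappa)}\,i^{n(\beta-\alpha)}(2\pi)^{n\alpha}\,\Gamma_n(\alpha)^{-1}\Delta(T)^{\alpha-\kappa}\Delta(2Y)^{-\beta}e^{-2\pi(T,Y)}.$$

So $E_T$ is holomorphic at $s=m$. By (4), it vanishes there unless $T\in\mathcal C$. We have $\alpha-n+1=m+\mu$, and hence $n\alpha\equiv n(m+\mu)\pmod 2$. For $T\in\mathcal C$ this gives
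$$E_T(h,m)=R\,(2\pi i)^{dn(m+\mu)}d_F^{n/2}\,\mathrm{Pf}(T)^\alpha\,\mathcal W_T(h_f,m)\;j(h_\infty)^{-\mu}e((T,h_\infty Z_0)), \tag{7}$$
where $R\in\mathbb Q^\times$ depends only on $d$, $n$ and $m$.

**Step 2: there is no pole.** Suppose $E$ has a pole at $m$, with leading coefficient $\Phi\neq0$. By Step 1 and Lemma 4(a), $\mathbb D_v^+\Phi=0$. By Lemma 5(b), $\mathbb D_v^-\mathbb D_v^+\Phi=C_0(m)\Phi\ne0$. This is a contradiction.

**Step 3: near holomorphy.** The coefficients (7) are killed by $\mathfrak p_H^-$. Take $X$ as in Lemma 5(b). For $t\ge1$, Lemma 4(a) gives
$$C_t(m)X^t\mathcal E=\mathbb D_v^-\mathbb D_v^+X^t\mathcal E=0 .$$
Thus $X^t\mathcal E=0$ for large $t$. Since $\mathcal E$ has scalar weight, the same holds for the $K_H$-conjugates of $X$. These span the abelian algebra $\mathfrak p^-_{H,v}$. Hence $\mathcal E$ is $\mathfrak p_H^-$-finite, and $\mathcal E\in\mathcal N(W)$ by (A).

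Extending (7) holomorphically in $h_\infty$ and evaluating at $\mathbf n(Z)c_0$ gives
$$\hat{\mathcal E}(T,h)=R\,\mathcal G(\chi)^{-n}\,\mathrm{Pf}(T)^\alpha\,\mathcal W_T(h,m)\qquad(T\in\mathcal C). \tag{8}$$
For the other invertible $T$ the coefficient is zero.

**Step 4: conjugation.** For integral $s$ we have $f'_{\mathrm{fin},s}(h)=\sigma f_{\mathrm{fin},s}(a_\square^{-1}ha_\square)$. With $A=a^*\gamma$, matrix multiplication gives
$$a_\square^{-1}\,w\,\mathbf n(\gamma X\gamma^*)\,a_0=\mathbf m(A^{*-1})\,w\,\mathbf n(u^{-1}X).$$
Substitute $X\mapsto uX$, and use $\sigma e_f(t)=e_f(ut)$, the formula $\mathrm{Nrd}A=u^nr$, and the product formula. With $h'=a_0ha_\square^{-1}$ we obtain
$$\mathcal W'_{T^\gamma}(h',s)=\chi^\sigma(u)^{-n}\chi_\infty(r)\,|Nr|^\ell\,\sigma\mathcal W_T(h,s).$$
This holds for large integers $s$. Both sides are finite exponential sums in the integer $s$, so it holds at $s=m$.

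Insert this in (8), and use Lemma 2 and $\alpha=\ell+\mu$. For invertible $T$ we get
$$\hat{\mathcal E}'(T^\gamma,h')=\chi_\infty(r)\operatorname{sgn}(Nr)^\ell\,(Nr)^{-\mu}\,\sigma\hat{\mathcal E}(T,h).$$
By Lemma 2, $\chi_\infty(r)\operatorname{sgn}(Nr)^\ell=\varepsilon$. By (3), the form $\Phi=\mathcal E^\sigma-\varepsilon\mathcal E'$ therefore satisfies the hypothesis of Lemma 4(b).

Let $\mathbb D'^\pm$ be the $\theta_\square$-conjugates of $\mathbb D_v^\pm$. By Lemma 1, $\mathbb D'^-\mathbb D'^+$ acts on $\mathcal E^\sigma$ by $\sigma C_0(m)\neq0$. By (6), it acts on $\mathcal E'$ by the same scalar. Since $\mathbb D'^+\Phi=0$, we conclude that $\Phi=0$. ∎

## 6. The doubling integral

In the original decomposition $W=V\oplus(-V)$ we have $W^+=V^+\oplus V^-$ and $W^-=V^-\oplus V^+$. For $x\in\mathfrak p_H^-$, let $y\in\mathrm{End}_D(V^-)\cong M_n(\mathbb C)^d$ be its block from the summand $V^-$ of $W^+$ to the summand $V^-$ of $W^-$. Since $\mu\le k_0$, the function
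$$\Xi(x)=\operatorname{tr}\rho_{k-\mu}(y)$$
is a polynomial. Let $\mathsf P_s$ be the corresponding operator from Lemma 5(a), and put
$$\mathcal K(g_1,g_2)=(\mathsf P_m\mathcal E)(\iota(g_1,g_2)).$$

The product map $\mathcal P(V)\times\mathcal P(-V)\to\mathcal P(W)$ is algebraic and commutes with $\Sigma$. By (6) and the uniqueness in Lemma 5(a), $\theta_\square$ carries $\mathsf P_m$ to the operator $\mathsf P_m'$ for the weight $\sigma k$. Lemma 1 and Proposition 6 now give
$$\mathcal K\in\mathcal N(V)\otimes\mathcal N(-V),\qquad\mathcal K^\sigma=\varepsilon\,\mathcal K'. \tag{9}$$

**Proposition 7.** *Let $\varphi\in\mathcal S_k(V)$ be an eigenform. Then $L^S(s,\varphi\otimes\chi)$ is holomorphic at $m$, and*
$$\int\mathcal K(g_1,\cdot)\,\bar\varphi(g_1)\,dg_1=z\,\Lambda(m,\varphi,\chi)\,\bar\varphi,\qquad\int\mathcal K(\cdot,g_2)\,\varphi(g_2)\,dg_2=z\,\Lambda(m,\varphi,\chi)\,\varphi .$$
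*Here $z$ is a positive rational number, and it is the same for $k$ and $\sigma k$.*

*Proof.* The series $\mathsf P_sE$ is attached to the section $\Xi(x)f_s$. Put $F_s(g)=(\Xi(x)f_s)(\iota(g,1))$. For $\operatorname{Re}s\gg0$, the basic identity of [Ga1, PSR] is
$$\int(\mathsf P_sE)(\iota(g_1,g_2),s)\,\bar\varphi(g_1)\,dg_1=b^S(s)\int_{G(\mathbb A)}F_s(g)\,\bar\varphi(g_2g)\,dg. \tag{10}$$

We recall why a cusp form in one variable suffices. The set $P(\mathbb Q)\backslash H(\mathbb Q)$ parametrizes the maximal isotropic subspaces $L$ of $W$. Those with $L\cap(V\oplus0)=0$ are the graphs of elements of $G(\mathbb Q)$, and they give the right side. Any other term is left invariant, in $g_1$, under the adelic unipotent radical of the stabilizer of $L\cap(V\oplus0)$. These terms contribute zero by cuspidality.

For $v\in S$, the local factor of $F_s$ is the characteristic function of $U_v$. For finite $v\notin S$, it acts on the spherical vector by $L_v(s,\varphi\otimes\chi)/b_v(s)$. This is the unramified computation of [PSR] and [Li, Theorem 3.1]. The forms $\varphi$ and $\bar\varphi$ have the same standard L-factors, because the standard representation is self-dual.

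Now work at one real place. Let $g_{--}$ be the block of $g$ from $V^-$ to $V^-$. The space $\iota(g,1)^{-1}V^\Delta$ is the graph of $g$. From this and the matrix of $\iota$ we get
$$y(\iota(g,1))=g_{--}^{-1},\qquad j(\iota(g,1))=\det g_{--}.$$
So the local factor of $F_s$ is $\operatorname{tr}\rho_k(g_{--}^{-1})\,|\det g_{--}|^{-\beta}$.

By the decomposition $G(\mathbb R)\subset\exp(\mathfrak p^+)K_{\mathbb C}\exp(\mathfrak p^-)$, the function $\operatorname{tr}\rho_k(g_{--}^{-1})$ is the trace of $g$ compressed to the lowest $K$-type of the holomorphic discrete series. The local factor of $F_s$ is invariant under conjugation by $K$, and the lowest $K$-type has multiplicity one. Hence it acts on $\bar\varphi$ by a scalar $z_v(s)$.

Take traces, apply Schur orthogonality on $K$, and use $(g_{--}g_{--}^\dagger)^{-1}=1-\zeta^\dagger\zeta$ for $\zeta=g\cdot0$. This gives
$$\begin{aligned}z_v(s)&=\frac1{\dim\rho_k}\int|\operatorname{tr}\rho_k(g_{--}^{-1})|^2\,|\det g_{--}|^{-\beta}dg\\&=\frac1{(\dim\rho_k)^2}\int_{\mathfrak B}\operatorname{tr}\rho_{k-\mu}(1-\zeta^\dagger\zeta)\,\det(1-\zeta^\dagger\zeta)^{\alpha/2-n+1}d\zeta .\end{aligned}$$

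The eigenvalues of $\zeta^\dagger\zeta$ are $t_1,t_1,\dots,t_{\lfloor n/2\rfloor},t_{\lfloor n/2\rfloor}\in[0,1)$, together with $0$ if $n$ is odd. By [Hua], their joint density is proportional to
$$\prod_{i<j}(t_i-t_j)^4\prod_it_i^{2(n-2\lfloor n/2\rfloor)}.$$
The normalizing constant is rational, since the total mass is $1$. The determinant factor in the integrand is $\prod_i(1-t_i)^{\alpha-2n+2}$. So $z_v(s)$ is holomorphic for $\operatorname{Re}\alpha>2n-3$. At $s=m$ it is the integral over a cube of a nonzero, nonnegative polynomial with rational coefficients. Thus $z=\prod_vz_v(m)$ is a positive rational number, unchanged when the $k_v$ are permuted.

The right side of (10) is therefore $\prod_vz_v(s)\cdot L^S(s,\varphi\otimes\chi)\,\bar\varphi(g_2)$. The left side is holomorphic at $m$ by Proposition 6. This proves the holomorphy and the first formula.

Unfolding in the second variable gives $b^S(s)\int F_s(g)\varphi(g_1g^{-1})\,dg$. By unitarity its local scalars are the same, which proves the second formula. ∎

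## 7. Proof of the Theorem

Part 1 is contained in Proposition 7.

**Part 2.** Put $\mathcal S=\mathcal S_k(V)$. Let $M\subset\mathcal N(V)$ and $\tilde M\subset\mathcal N(-V)$ be the subspaces of functions of moderate growth on $G(\mathbb A)$. Then $\mathcal K\in M\otimes\tilde M$. Write
$$M=\mathcal S\oplus M_1,\qquad\tilde M=\bar{\mathcal S}\oplus\tilde M_1,$$
where $M_1$ and $\tilde M_1$ are the annihilators of $\bar{\mathcal S}$ and $\mathcal S$ under $\langle\,,\rangle$.

Decompose $\mathcal S=\bigoplus_\lambda\mathcal S_\lambda$ into Hecke eigenspaces. Let $\Lambda_\lambda$ be the common value of $\Lambda(m,\cdot,\chi)$ on $\mathcal S_\lambda$. Let $\mathcal I_\lambda=\sum_i\varphi_i\otimes\tilde\varphi_i$, for dual bases of $\mathcal S_\lambda$ and $\bar{\mathcal S}_\lambda$. By the two formulas of Proposition 7, $\mathcal K$ has no cross terms:
$$\mathcal K=\mathcal K_0+\mathcal K_1,\qquad\mathcal K_0=z\sum_\lambda\Lambda_\lambda\mathcal I_\lambda,\qquad\mathcal K_1\in M_1\otimes\tilde M_1 .$$

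We do not know that conjugation preserves $M_1$. However, $\mathcal K_0$ can be recovered from $(\mathcal K,\mathcal S,\bar{\mathcal S})$ without using the pairing. Put
$$\mathcal L=\{(1\otimes l)\mathcal K:\ l\text{ a linear form on }\mathcal N(-V)\text{ vanishing on }\bar{\mathcal S}\}.$$
Such an $l$ kills $\mathcal K_0$, and its restriction to $\tilde M_1$ is arbitrary. So $\mathcal L$ is the smallest subspace of $M_1$ with $\mathcal K_1\in\mathcal L\otimes\tilde M_1$. It follows that $\mathcal K\in(\mathcal S\oplus\mathcal L)\otimes\mathcal N(-V)$, and that $\mathcal K_0$ is the image of $\mathcal K$ under the projection $\mathcal S\oplus\mathcal L\to\mathcal S$.

This description is preserved by semilinear isomorphisms. So (9) and Lemma 1 give $\mathcal K_0^\sigma=\varepsilon\mathcal K_0'$. If $\mathcal S_\lambda^\sigma=\mathcal S'_{\lambda'}$, then projecting to this eigenspace gives
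$$\sigma(\Lambda_\lambda)\sum_i\varphi_i^\sigma\otimes\tilde\varphi_i^\sigma=\varepsilon\,\Lambda'_{\lambda'}\,\mathcal I'_{\lambda'} .$$
Hence $\Lambda_\lambda=0$ if and only if $\Lambda'_{\lambda'}=0$.

If they are nonzero, the identity says that $(\varphi_i^\sigma)$ and $\big(\varepsilon\,\sigma(\Lambda_\lambda)\Lambda_{\lambda'}'^{-1}\tilde\varphi_i^\sigma\big)$ are dual bases. Choose $\varphi_1=\varphi$ and $\tilde\varphi_1=\bar\varphi/\langle\varphi,\bar\varphi\rangle$. Pairing the first two vectors gives
$$\varepsilon\,\frac{\sigma(\Lambda_\lambda)}{\Lambda'_{\lambda'}}\cdot\frac{\langle\varphi^\sigma,(\bar\varphi)^\sigma\rangle}{\sigma\langle\varphi,\bar\varphi\rangle}=1,$$
which is the asserted formula.

**Part 3.** Let $\varphi$ be algebraic. We may assume that $\Lambda(m,\varphi,\chi)\ne0$. For $\sigma\in\mathrm{Aut}(\mathbb C/\overline{\mathbb Q})$ we have $\varphi^\sigma=\varphi$, $(\bar\varphi)^\sigma=\bar\varphi$, $\chi^\sigma=\chi$ and $\varepsilon=1$. By Part 2, every such $\sigma$ fixes $\Lambda(m,\varphi,\chi)/\langle\varphi,\bar\varphi\rangle$. This number is therefore algebraic. ∎
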